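\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{propx}[thmx]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ss}{\mathbb{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Map}{Map}

\title{A short computation of the Farrell--Tate $K$-theory of $\Out(F_{p+1})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrew and Patchkoria computed the $p$-adic Farrell--Tate $K$-theory of $\Out(F_{p+1})$ for every prime $p\geq 5$. We give a short proof of their theorem which uses neither L\"uck's Chern character nor any description of conjugacy classes or centralisers in $\Out(F_{p+1})$. The $K$-groups are read off from the moduli space of rank $p+1$ graphs with an automorphism of order $p$. We show by hand that this space has the homotopy type of three points together with a wedge of $\frac{1}{24}(p-5)(p-7)$ circles.
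\end{abstract}

\maketitle

\section{Introduction}

Euler characteristic calculations show that $\Out(F_n)$ has a great deal of rational cohomology in odd degrees when $n$ is large \cite{BV}. Individual classes are hard to find, and the first was located by computer \cite{Bartholdi}. Andrew and Patchkoria \cite{AP} discovered that odd classes are more accessible in topological $K$-theory. They found an infinite family by computing the \emph{$p$-adic Farrell--Tate $K$-theory} $\widehat{K_p}^*(BG)$, in the sense of Klein \cite{Klein01, Klein02}, for $G=\Out(F_{p+1})$.

Their proof has three parts. First, L\"uck's Chern character isomorphism \cite{Luck} expresses the answer through the centralisers of elements of order $p$. Second, Chen's thesis \cite{Chen} supplies the conjugacy classes and centralisers of those elements which lift to order $p$ elements of $\Aut(F_{p+1})$. Third, equivariant Whitehead moves show that one further class remains (see also \cite[Proposition 7.1]{BP}). Its centraliser is compared with a finite index subgroup of $\Out(F_2)$, whose orbits on a tree are counted using double cosets and tables of fixed points.

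In this paper we replace the study of centralisers by that of one finite complex. If a discrete group $G$ acts on $X$, put
\[
\Lambda X=\{(x,g)\in X\times G : g\neq 1 \text{ has $p$-power order and } gx=x\}/G,
\]
where $G$ acts on the second coordinate by conjugation. We call $\Lambda X$ the \emph{inertia complex}. Filtering $X$ by skeleta gives the following, which is Proposition \ref{prop:inertia} below.

\begin{propx}
Let $X$ be a contractible $G$-CW complex with finite stabilisers and finitely many orbits of cells. If $H^s(\Lambda X;\Q)=0$ for $s\geq 2$, then $\widehat{K_p}^m(BG)\cong H^m(\Lambda X;\Q_p)$ for $m=0,1$.
\end{propx}

When $X$ is the spine of Outer space, $\Lambda X$ is a moduli space of graphs with an automorphism. In rank $p+1$ the quotient of the graph by the automorphism always has rank two, and after one deformation retraction very little is left. Automorphisms with a fixed point contribute a point, an interval and a contractible union of three triangles. Free automorphisms contribute a connected graph with $\frac12(p-1)$ leaves and $\frac1{12}(p-1)(p-5)$ trivalent vertices, all other vertices being bivalent. This yields the main theorem of \cite{AP}, proved here as Theorem \ref{thm:main}.

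\begin{thmx}[Andrew--Patchkoria]
For every prime $p\geq 5$,
\[
\widehat{K_p}^0(B\Out(F_{p+1}))\cong\Q_p^4
\qquad\text{and}\qquad
\widehat{K_p}^1(B\Out(F_{p+1}))\cong\Q_p^{\frac1{24}(p-5)(p-7)}.
\]
In particular, the odd group is zero for $p=5,7$ and non-zero for $p\geq 11$.
\end{thmx}

The results we quote are collected in Section \ref{sec:prelim}. On the side of $K$-theory they concern finite groups only. On the side of $\Out(F_n)$ the one substantial input is the contractibility of the spine. We need neither the realisation theorem for finite subgroups nor the contractibility of their fixed sets. Section \ref{sec:tate} proves Proposition A, Section \ref{sec:graphs} determines $\Lambda X$, and Section \ref{sec:main} combines the two.

Several of the ideas are borrowed. Letting the norm map vary over $G$-complexes, and evaluating it on orbits, is taken from \cite[Section 3]{AP}; Heuts and Patchkoria \cite{HP} treat such norm maps in much greater generality. Describing rationalised $K$-theory by fixed sets is classical \cite{Adem, HKR, Luck}. The $p$-singular locus of the spine in rank $p+1$ was analysed by Glover and Mislin \cite{GM}, and for $p=3$ by Glover and Henn \cite{GH}, in order to study ordinary cohomology. Our union of three triangles already appears in the tables of \cite{GH}. The retraction in Lemma \ref{lem:retract} is a form of Krsti\'c and Vogtmann's removal of inessential edges \cite{KV}. Finally, the graph in Proposition \ref{prop:free} is the quotient graph of \cite[Section 6]{AP}, which we reach and count in a different way. Cyclic covers of rank two graphs are also enumerated, for a different moduli space, in \cite{EHRSY}.

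\section{Preliminaries on norm maps and Outer space}\label{sec:prelim}

\subsection{The norm map}
Let $G$ be a discrete group. We regard spectra with a $G$-action as left modules over $\Ss[G]=\Sigma^\infty_+G$ and write $\Map_G$ for the spectrum of module maps. All mapping spectra and tensor products are derived. For modules $M$ and $E\simeq\Map_G(\Ss[G],E)$, composition defines a natural map
\[
\nu\colon \Map_G(M,\Ss[G])\otimes_{\Ss[G]}E\longrightarrow\Map_G(M,E).
\]
For $M=\Ss$ this is the assembly map $D_G\otimes_{\Ss[G]}E\to E^{hG}$ of the homotopy fixed point functor, where $D_G=\Ss[G]^{hG}$. In other words, it is Klein's \emph{norm map} \cite{Klein01, Klein02}. Its cofibre is denoted by $E^{tG}$. By definition $\widehat{K_p}^m(BG)=\pi_{-m}K_p^{tG}$, where $K_p$ is $p$-complete complex $K$-theory with the trivial action.

Let $L$ be an algebraic closure of $\Q_p$. We use three standard facts about a \emph{finite} group $H$.
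\begin{enumerate}[(F1)]
\item We have $D_H\simeq\Ss$, and Klein's norm is the classical norm $E_{hH}\to E^{hH}$. It is an equivalence if $E$ is a free $\Ss[H]$-module of any rank \cite[Theorem 10.1 and Corollary 10.2]{Klein01}. The composite $E\to E_{hH}\to E^{hH}\to E$ is $\sum_{h\in H}h$.
\item The spectrum $K_p^{tH}$ is rational. As $K_p/p$ is a finite sum of shifts of $K(1)$, this restates the vanishing of $K(1)^{tH}$ \cite{GS}.
\item We have $K_p^1(BH)=0$, and characters identify $K_p^0(BH)\otimes_{\Z_p}L$, naturally in $H$, with the $L$-valued class functions on the elements of $p$-power order in $H$. This is the character form of Atiyah's completion theorem \cite{Atiyah}; see also \cite[Theorem C]{HKR} at height one.
\end{enumerate}

\subsection{The spine of Outer space}\label{sec:spine}
Fix $n\geq 2$. A graph is \emph{admissible} if it is finite, connected, of rank $n$, and all its vertices have valence at least three. In any graph, a \emph{forest} is a set of edges containing no cycle, and an edge is \emph{separating} if it lies on no cycle.

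The \emph{spine} is the realisation of the poset of marked admissible graphs, in which $\Gamma/T\leq\Gamma$ for each forest $T$. It is contractible, and $\Out(F_n)$ acts on it with finite stabilisers and finitely many orbits of simplices \cite{CV}. (We allow separating edges; the version without them is a deformation retract.) An $s$-simplex is a marked graph $\Gamma$ with a chain of non-empty forests $T_1\subsetneq\dots\subsetneq T_s$. The group permutes the markings of $\Gamma$ transitively, and the stabiliser of the simplex is the group of automorphisms of $\Gamma$ preserving each $T_i$ \cite{SV}. Finally, $\Aut(\Gamma)$ acts faithfully on $H_1(\Gamma;\Q)$, since the kernel of $\Out(F_n)\to\GL_n(\Z)$ is torsion-free \cite{BT}.

\section{Farrell--Tate \texorpdfstring{$K$}{K}-theory and the inertia complex}\label{sec:tate}

For a $G$-CW complex $Y$, take $M=\Sigma^\infty_+Y$ and $E=K_p$, and let $h^t(Y)$ be $\pi_{-t}$ of the cofibre of $\nu$. The map $\nu$ is $K_p$-linear, and its source and target turn homotopy pushouts in $Y$ into homotopy pullbacks. So $h^*$ is a $2$-periodic $G$-cohomology theory with values in $\Z_p$-modules, and it comes with a natural map
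\[
q\colon K_p^*(Y_{hG})\to h^*(Y).
\]
If $Y$ is contractible, then $\Sigma^\infty_+Y\to\Ss$ is an equivalence of $\Ss[G]$-modules, and hence $h^*(Y)\cong\widehat{K_p}^*(BG)$.

\begin{lem}\label{lem:orbit}
Let $S=G/H$ with $H$ finite. Then $h^t(S)$ is a $\Q_p$-vector space, and it is zero for odd $t$. For even $t$, the space $h^t(S)\otimes_{\Q_p}L$ is isomorphic, naturally in $S$, to the space of functions $\Lambda S\to L$.
\end{lem}

\begin{proof}
We have $\Map_G(\Sigma^\infty_+S,E)\simeq E^{hH}$. Since $\Ss[G]$ is free over $\Ss[H]$, the norm $D_H\otimes_{\Ss[H]}\Ss[G]\to\Ss[G]^{hH}$ is an equivalence of right $\Ss[G]$-modules by (F1). Tensoring it with $K_p$ gives the first map in
\[
D_H\otimes_{\Ss[H]}K_p\xrightarrow{\ \simeq\ }\Ss[G]^{hH}\otimes_{\Ss[G]}K_p\xrightarrow{\ \nu\ }K_p^{hH}.
\]
As composition is associative, the composite is the norm of $H$. Thus $q$ is the usual map $K_p^*(BH)\to\widehat{K_p}^*(BH)$, and its target is rational by (F2).

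The map $K_p\to(K_p)_{hH}$ is a rational equivalence, and the composite $K_p\to(K_p)_{hH}\to K_p^{hH}\to K_p$ is multiplication by $|H|$. Rationally, therefore, the norm is injective on homotopy groups, and its image is a complement to the reduced $K$-theory of $BH$. It follows that $q$ restricts to a natural isomorphism
\[
\widetilde K_p^t(S_{hG})\otimes\Q\cong h^t(S).
\]
By (F3) the left side vanishes for odd $t$. For even $t$ it becomes, over $L$, the space of functions on the conjugacy classes of non-trivial elements of $p$-power order in $H$. This set of conjugacy classes is $\Lambda S$.
\end{proof}

\begin{prop}\label{prop:inertia}
Let $X$ be a contractible $G$-CW complex with finite stabilisers and finitely many orbits of cells. If $H^s(\Lambda X;\Q)=0$ for $s\geq 2$, then $\widehat{K_p}^m(BG)\cong H^m(\Lambda X;\Q_p)$ for $m=0,1$.
\end{prop}

\begin{proof}
Let $X_s$ be the $G$-set of $s$-cells of $X$, so that $\Lambda X_s$ is the set of $s$-cells of $\Lambda X$. The skeleta of $X$ form a finite filtration and give a spectral sequence
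\[
E_1^{s,t}=h^t(X_s)\Longrightarrow h^{s+t}(X)\cong\widehat{K_p}^{s+t}(BG),
\]
whose row $t$ is the Bredon cochain complex of $X$ with coefficients in $h^t$. By Lemma \ref{lem:orbit} all terms, and hence the abutment, are $\Q_p$-vector spaces. The same lemma shows that the odd rows vanish and that each even row becomes the cellular cochain complex $C^*(\Lambda X;L)$ after tensoring with $L$. Thus $\dim_{\Q_p}E_2^{s,t}=\dim_\Q H^s(\Lambda X;\Q)$ for even $t$. Only the columns $s=0,1$ can be non-zero, so there are no further differentials, and $\widehat{K_p}^m(BG)\cong E_2^{m,0}$ for $m=0,1$.
\end{proof}

\begin{rem}\label{rem:adams}
Although Theorem B does not require it, the usual weight argument shows that the spectral sequence always degenerates. Choose $k>1$ congruent to $1$ modulo $p$ and modulo the orders of the stabilisers. The Adams operation $\psi^k\colon K_p\to K_p$ acts on the spectral sequence, because $\nu$ is natural in $E$. It sends a class function $f(g)$ to $f(g^k)=f(g)$ and multiplies the Bott class by $k$. So it acts on the row $t=-2j$ by $k^j$, which forces $d_r=0$ for $r\geq2$.

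If $X$ is a model for $\underline EG$, then $\Lambda X=\coprod_{[g]}X^g/C\langle g\rangle$ has the rational cohomology of $\coprod_{[g]}BC\langle g\rangle$, where $C\langle g\rangle$ is the centraliser. This recovers the formula of \cite[Proposition A]{AP} as an abstract isomorphism. The spectral sequence of $K_p^*(X_{hG})\otimes\Q$ degenerates for the same reason, and $q$ is a split surjection of the complexes $(E_1,d_1)$ by the proof of Lemma \ref{lem:orbit}. Hence $K_p^*(BG)\otimes\Q\to\widehat{K_p}^*(BG)$ is onto.
\end{rem}

\section{Graphs with an automorphism of order \texorpdfstring{$p$}{p}}\label{sec:graphs}

From now on $p\geq5$ is prime, $G=\Out(F_{p+1})$ and $X$ is the spine. A \emph{pair} $(\Gamma,g)$ is an admissible graph of rank $p+1$ with a non-trivial automorphism of $p$-power order. By Subsection \ref{sec:spine}, the $s$-cells of $\Lambda X$ are the isomorphism classes of pairs equipped with a chain of $s$ non-empty $g$-invariant forests.

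Having odd order, $g$ inverts no edge. We write $A=\Gamma^g$ for the fixed subgraph and $B=\Gamma/\langle g\rangle$ for the quotient graph, and we also view $A$ as a subgraph of $B$.

\begin{lem}\label{lem:rank}
For every pair, $g$ has order $p$, the graph $B$ has rank two, and $\chi(A)=0$.
\end{lem}

\begin{proof}
The group $\langle g\rangle$ acts faithfully on $H_1(\Gamma;\Q)$, which has dimension $p+1$. Its non-trivial irreducible rational representations are cyclotomic fields $\Q(\zeta_{p^j})$, of dimension $p^{j-1}(p-1)$. As $2(p-1)>p+1$, we must have $H_1(\Gamma;\Q)\cong\Q(\zeta_p)\oplus\Q^2$. So $g$ has order $p$, and the space of coinvariants $H_1(B;\Q)$ has dimension two. Counting the cells outside $A$ gives $\chi(\Gamma)-\chi(A)=p(\chi(B)-\chi(A))$. Since $\chi(\Gamma)=-p$ and $\chi(B)=-1$, we get $\chi(A)=0$.
\end{proof}

Let $B/A$ be the graph obtained by crushing all of $A$ to one vertex, with $B/A=B$ if $A$ is empty, and set
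\[
\Gamma^*=A\sqcup(B/A).
\]
The edges of $\Gamma^*$ are the orbits of edges of $\Gamma$. We call the pair \emph{essential} if $\Gamma^*$ has no separating edge.

\begin{lem}\label{lem:retract}
The cells whose pair is essential form a subcomplex $\Lambda_0$ of $\Lambda X$, which is a deformation retract.
\end{lem}

\begin{proof}
An orbit $e$ of edges is a forest in $\Gamma$ exactly when it is not a loop of $\Gamma^*$. This is clear for a fixed edge. A free orbit which is not a loop of $B/A$ consists either of $p$ disjoint edges or of a star centred at a fixed vertex. A free orbit which is a loop of $B/A$ has $p$ edges and at most $p$ endpoints, so it contains a cycle. In each case where $e$ is a forest, collapsing it replaces $\Gamma^*$ by $\Gamma^*/e$. By induction on the number of orbits, the invariant forests $T$ of $\Gamma$ correspond to the forests of $\Gamma^*$, and $(\Gamma/T)^*=\Gamma^*/T$.

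Let $\Sigma$ be the set of separating edges of $\Gamma^*$. For every forest $T$ of $\Gamma^*$, the union $T\cup\Sigma$ is a forest, and the separating edges of $\Gamma^*/T$ are those in $\Sigma\setminus T$. In particular $\Lambda_0$ is a subcomplex. Now $\Lambda X=|P|/G$, where $P$ is the poset of marked pairs ordered by collapse of invariant forests. By what we have just seen, collapsing $\Sigma$ defines an order-preserving $G$-equivariant retraction $r$ of $P$ onto the essential marked pairs. The inequality $r\leq\mathrm{id}$ gives an equivariant poset map $P\times\{0<1\}\to P$. Its realisation is a homotopy from $|r|$ to the identity which is stationary on $|r(P)|$ and descends to $\Lambda X$.
\end{proof}

Collapsing an invariant forest does not change the homotopy type of $A$. Hence $\Lambda_0$ is the disjoint union of a subcomplex $\Lambda_{\mathrm{fix}}$, on which $A\neq\emptyset$, and a subcomplex $\Lambda_{\mathrm{free}}$, on which $A=\emptyset$. Recall that a connected graph of rank $0$, $1$ or $2$ without separating edges is homeomorphic to a point, a circle, a rose with two petals or a theta graph.

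\begin{prop}\label{prop:fix}
The complex $\Lambda_{\mathrm{fix}}$ has three components, and each is contractible.
\end{prop}

\begin{proof}
Consider an essential pair with $A\neq\emptyset$. The graph $B/A$ is connected, has no separating edge, and has Euler characteristic $\chi(B)-\chi(A)+1=0$. So it is a circle. A free orbit of vertices of $\Gamma$ would give it a vertex of valence at least three, so it is a single loop. Thus $\Gamma$ consists of $A$ and one orbit of $p$ edges joining vertices $x,y\in A$, which may be equal. All invariant forests lie in $A$.

The cells of $\Lambda_{\mathrm{fix}}$ are therefore the isomorphism classes of data $(A,\{x,y\})$ with a chain of non-empty forests in $A$. Here $A$ is any graph with $\chi(A)=0$ and no separating edge, in which every component contains $x$ or $y$ and all other vertices have valence at least three. The ranks of the components of $A$ are $(1,1)$, $(1)$ or $(2,0)$, and these cases give three disjoint subcomplexes.

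\emph{Ranks $(1,1)$.} The graph $A$ consists of a loop at $x$ and a loop at $y$. It has no non-empty forest, and the subcomplex is a point.

\emph{Rank $(1)$.} Either $A$ is a loop at $x=y$, or it consists of two edges joining $x\neq y$. An automorphism swaps these two edges, so the subcomplex is an interval.

\emph{Ranks $(2,0)$.} Say that $y$ is the isolated vertex. The other component is a rose or a theta graph based at $x$. Call it $R$ or $\Theta$ if $x$ is a branch point, and $R'$ or $\Theta'$ if $x$ subdivides an edge. Up to automorphisms fixing $x$, each of $\Theta$ and $R'$ has exactly one non-empty forest, and $R$ has none. So the cells not having $\Theta'$ as a vertex form an arc with vertices $\Theta,R,R'$. The graph $\Theta'$ has two edges $e,e'$ at $x$ and two parallel edges $f,f'$. Its automorphisms swap $e,e'$ and $f,f'$ independently. Modulo these, its chains of non-empty forests form the arc
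\[
\{e,e'\}\supset\{e\}\subset\{e,f\}\supset\{f\}.
\]
The subcomplex is the mapping cone, with cone point $\Theta'$, of a map from the second arc to the first. It is therefore contractible.
\end{proof}

\begin{prop}\label{prop:free}
The complex $\Lambda_{\mathrm{free}}$ is a connected graph of rank $\frac1{24}(p-5)(p-7)$.
\end{prop}

\begin{proof}
For an essential pair with $A=\emptyset$, the graph $\Gamma^*=B$ is an unsubdivided rose or theta graph. The pair is a connected principal $\Z/p$-cover of $B$, and such covers are classified by the non-zero classes $\omega\in H^1(B;\F_p)$. The only non-empty forests are the single edges of the theta graph, so $\Lambda_{\mathrm{free}}$ is a graph.

On a rose we record the values $(a,b)$ of $\omega$ on the petals. On a theta graph, with edges $e_1,e_2,e_3$ oriented in parallel, we record its values $(a,b,c)$ on the cycles $e_2-e_3$, $e_3-e_1$, $e_1-e_2$. Permuting the edges permutes $a,b,c$ and multiplies them by the sign of the permutation. Swapping the two vertices negates all three. Collapsing $e_3$ gives a rose with values $(a,b)$. Hence $\Lambda_{\mathrm{free}}$ has the following cells, indexed by non-zero tuples over $\F_p$:
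\begin{itemize}
\item vertices $R(a,b)$, up to order and changing either sign;
\item vertices $\Theta(a,b,c)$ with $a+b+c=0$, up to order and an overall sign;
\item edges $E(a,b)$, up to order and an overall sign, where $E(a,b)$ joins $R(a,b)$ to $\Theta(a,b,-a-b)$.
\end{itemize}

The vertex $\Theta(a,b,-a-b)$ is adjacent to both $R(a,b)$ and $R(a,a+b)$. Any rose vertex can be written with $a\neq0$. Repeating this step joins it to $R(a,1)=R(1,a)$, and then to $R(1,0)$. So the graph is connected.

The edges at $R(a,b)$ are $E(a,b)$ and $E(a,-b)$, which coincide exactly when $ab=0$. Thus $v_1=\frac12(p-1)$ rose vertices have valence one, and the others have valence two.

The edges at $\Theta(a,b,c)$ are $E(a,b)$, $E(a,c)$ and $E(b,c)$. If $E(a,b)=E(a,c)$, then $a^2+b^2=a^2+c^2$, so $b^2=c^2$. Conversely, if $b^2=c^2$, then either $b=c$, or $b=-c$ and $a=0$, and in both cases $E(a,b)=E(a,c)$. So the valence is the number of distinct values among $a^2,b^2,c^2$. It is at least two, since $a\pm a\pm a\neq0$ for $a\neq0$ and $p\geq5$.

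The plane $a+b+c=0$ contains $p+1$ lines through the origin. Two of the squares agree on exactly six of them, those spanned by the permutations of $(1,-1,0)$ and $(1,1,-2)$. On the non-zero vectors of the other $p-5$ lines the three squares are distinct, so $S_3\times\{\pm1\}$ acts freely there. Thus $v_3=\frac1{12}(p-5)(p-1)$ theta vertices have valence three, and the others have valence two.

The Euler characteristic of a finite graph is the sum of $1-\frac12\operatorname{val}(v)$ over its vertices. The rank of $\Lambda_{\mathrm{free}}$ is therefore
\[
1+\frac{v_3-v_1}{2}=\frac{(p-5)(p-1)}{24}-\frac{p-5}{4}=\frac{(p-5)(p-7)}{24}.\qedhere
\]
\end{proof}

\section{The Farrell--Tate \texorpdfstring{$K$}{K}-groups of \texorpdfstring{$\Out(F_{p+1})$}{Out(F(p+1))} and the first odd class}\label{sec:main}

\begin{thm}\label{thm:main}
For every prime $p\geq 5$,
\[
\widehat{K_p}^0(B\Out(F_{p+1}))\cong\Q_p^4
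\qquad\text{and}\qquad
\widehat{K_p}^1(B\Out(F_{p+1}))\cong\Q_p^{\frac1{24}(p-5)(p-7)}.
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:retract} and Propositions \ref{prop:fix} and \ref{prop:free}, the complex $\Lambda X$ is homotopy equivalent to the disjoint union of three points and a connected graph of rank $\frac1{24}(p-5)(p-7)$. Now apply Proposition \ref{prop:inertia} to the spine.
\end{proof}

Together with Remark \ref{rem:adams}, this also gives the lower bound of \cite{AP}:
\[
\dim_{\Q_p}K_p^1(B\Out(F_{p+1}))\otimes\Q\geq\tfrac1{24}(p-5)(p-7).
\]

\begin{ex}
The graph $\Lambda_{\mathrm{free}}$ is an arc for $p=5$ and a tripod for $p=7$. For $p=11$ its trivalent vertices are
\[
\Theta(1,2,-3),\quad\Theta(1,3,-4),\quad\Theta(1,4,-5),\quad\Theta(2,4,5),\quad\Theta(2,3,-5).
\]
They are joined cyclically, in this order, through $R(1,3)$, $R(1,4)$, $R(4,5)$, $R(2,5)$ and $R(2,3)$. This is the only cycle in the graph, and it accounts for $\widehat{K_{11}}^1(B\Out(F_{12}))\cong\Q_{11}$.
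\end{ex}

\end{document}
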